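# Higher-order parabolic equations with time-measurable coefficients and general boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weighted $L_p(L_q)$-estimates for higher-order parabolic equations on the half space with variable boundary operators. The leading coefficients have small mean oscillation in space and may be merely measurable in time. The Lopatinskii–Shapiro condition is replaced by a one-dimensional $L_2$ inequality. We also determine the boundary conditions for which no time regularity is ever needed: they are the Dirichlet systems composed with a hyperbolic operator. For every other system, including the Navier conditions, the estimate fails for an operator taking at most two values.

## 1. Introduction

This paper concerns a priori estimates for the scalar problem

$$
\begin{cases}u_t+(\lambda+A)u=f&\text{in }(-\infty,T)\times\mathbb R^d_+,\\ B_ju=g_j&\text{on }\{x_1=0\},\quad j=1,\dots,m,\end{cases}\tag{1.1}
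$$

where $A=\sum_{|\alpha|\le2m}a_\alpha(t,x)D^\alpha$ and $B_j=\sum_{|\beta|\le m_j}b_{j\beta}(t,x')D^\beta$ have complex coefficients.

Dong and Gallarati [DG2, Theorem 3.2] obtained time-weighted $L_p(L_q)$-estimates for (1.1) under the Lopatinskii–Shapiro condition. They require the leading coefficients of $A$ to have small mean oscillation jointly in $t$ and $x$. For the Dirichlet problem, no regularity in $t$ is needed [DK1]. To our knowledge, it has not been determined which boundary conditions share this property.

Theorem 3.3 below gives the estimate for coefficients that are measurable in $t$, under an evolutionary form of the Lopatinskii–Shapiro condition. Theorem 3.5 then answers the question just raised. The estimate holds for all time-measurable elliptic operators if and only if

$$B_j=PC_j,$$

where $P$ is hyperbolic in the normal direction and $C_j$ has order $j-1$. The Navier conditions $u=\Delta u=0$ are not of this form, although they satisfy the Lopatinskii–Shapiro condition with every fourth-order elliptic operator. For them the estimate holds with real time-measurable coefficients and can fail with complex ones.

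Our theorem also strengthens [DG2] in its own setting:

- The $b_{j\beta}$ need no limit at infinity, and no system has to be compatible with all elliptic operators.
- Oscillation in time is restricted only on cylinders centered on the boundary.
- The Hölder order $2m-m_j$ of $b_{j\beta}$ can be lowered to any number greater than $2m-m_j-1/q$. If it is kept, arbitrary $A_q$ weights in space are allowed.

Earlier work follows two lines. The PDE approach of Krylov [Kr] allows time-measurable coefficients, but for particular boundary conditions. These are the Dirichlet condition [DK1, DK2], the conormal condition for divergence-form operators [DZ, DJK], and second-order Neumann and oblique conditions [KN, DKZ]. For VMO coefficients, constant general boundary operators are treated in [DG1]. The above Hölder threshold appears for the second-order oblique problem in [We].

The operator-theoretic approach covers general boundary conditions, with continuous leading coefficients [DHP1, DHP2, MS, Lin]. It also covers time-measurable coefficients in the whole space [GV]. The counterexamples in [BMV, Ni] concern divergence-form operators with $x$-dependent coefficients. In ours the coefficients depend on $t$ alone, and the failure is caused by the boundary.

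Several of our tools are borrowed. Estimating tangential derivatives first, and then scaling, follows [DK1, DZ]. Differentiating the equation to reach a Dirichlet problem is used in [DZ]. We use Davies's exponential conjugation, and we pass from off-diagonal bounds to $R$-boundedness in the spirit of [Ku]. Lemma 2.1 is a version of the real-variable method of [CP, Sh, AM], and the parameter $\lambda$ is handled by Agmon's device. In Section 6 we isolate an eigenvalue by an exponential weight, as in [Sa]. Instability through switching is familiar in control theory [Lib].

Section 2 collects preliminaries and Section 3 states the results. Section 4 treats coefficients depending only on time. The two theorems are proved in Sections 5 and 6.

## 2. Preliminaries

### 2.1. Function spaces and notation

Let $D=-i\nabla$, $x=(x_1,x')$, and $J=(-\infty,T)$ with $T\le\infty$. Fix integers $0\le m_1<\dots<m_m<2m$. The variables dual to $x_1$ and $x'$ are $\tau$ and $\xi$. Principal parts are denoted by $A^H$ and $B^H$.

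For $t_0\le T$ and $x_0\in\overline{\mathbb R^d_+}$, put

$$Q_r(t_0,x_0)=(t_0-r^{2m},t_0)\times\{x\in\mathbb R^d_+:|x-x_0|<r\}.$$

This is a *boundary cylinder* if $x_{0,1}=0$, and an *interior cylinder* if $x_{0,1}\ge r$. We write $(f)_Q$ for the mean of $f$ over $Q$, $\mathcal M$ for the maximal operator over all cylinders, and $\mathcal M_sf=(\mathcal M|f|^s)^{1/s}$.

Let $p,q\in(1,\infty)$, and let $\omega\in A_p(J)$ and $w\in A_q(\mathbb R^d_+)$ be Muckenhoupt weights. Set

$$\mathbb X=L_p(J,\omega;L_q(\mathbb R^d_+,w)),\qquad \|u\|_\lambda=\|u_t\|_{\mathbb X}+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{\mathbb X},$$

and let $\mathbb E=\{u:\|u\|_1<\infty\}$.

For $1<s<\infty$ we also use the unweighted spaces $E_s=W^{1,2m}_s$ and

$$G^j_s=W_s^{k,2mk}(J\times\mathbb R^{d-1}),\qquad 2mk=2m-m_j-1/s.$$

The space $C^\sigma$ consists of the bounded functions of $(t,x')$ that are Hölder of order $\sigma/2m$ in $t$ and of order $\sigma$ in $x'$. Integer orders are understood in the Lipschitz sense. Operators defined for several exponents are *consistent* if they agree on intersections.

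### 2.2. $A_p$-weights

The operator $\mathcal M$ is bounded on every space of the form $\mathbb X$ [DK2, Section 2]. The dual of such a space has the same form.

**Lemma 2.1.** *Let $Y$ be a space of the form $\mathbb X$. There is $s<\infty$ with the following property, for every $C_0$. Let $F\in Y$ and $G$ be nonnegative. Suppose that on each cylinder $Q$ we have $F\le F_1+F_2$, where $F_1,F_2\ge0$ and*

$$(F_1)_Q\le\inf_QG,\qquad (F_2^s)_Q^{1/s}\le C_0\big(\inf_Q\mathcal MF+\inf_QG\big).$$

*Then $\|F\|_Y\le C\|G\|_Y$. The number $s$ depends only on $d,m$, the exponents and the weight constants, and $C$ depends also on $C_0$.*

*Proof.* Let $\varphi\ge0$ have norm one in $Y'$. Put $W=\sum_{k\ge0}(2\|\mathcal M\|_{Y'})^{-k}\mathcal M^k\varphi$. Then $W\ge\varphi$, $\|W\|_{Y'}\le2$, and $W\in A_1$ with a controlled constant. Hence $W(E)\le C(|E|/|Q|)^\epsilon W(Q)$ for $E\subset Q$, with some $\epsilon>0$. Take $s=2/\epsilon$.

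Cover $\{\mathcal MF>h\}$ by Whitney cylinders $Q_i$ with bounded overlap. Choose fixed dilates $Q_i^*$ that meet the complement and satisfy, for all large $\Lambda$,

$$Q_i\cap\{\mathcal MF>\Lambda h\}\subset\{\mathcal M(F1_{Q_i^*})>\Lambda h\}.$$

Suppose $Q_i$ meets $\{G\le\gamma h\}$, where $\gamma<1$. The hypothesis on $Q_i^*$ and the weak $(1,1)$ and $(s,s)$ bounds show that the set on the left has measure at most $C(\gamma+(C_0/\Lambda)^s)|Q_i|$. Therefore

$$W\{\mathcal MF>\Lambda h\}\le C\big(\gamma+(C_0/\Lambda)^s\big)^\epsilon\,W\{\mathcal MF>h\}+W\{G>\gamma h\}.$$

Choose $\Lambda$ large, then $\gamma$ small, and integrate in $h$. Since $\int(\mathcal MF)W<\infty$, we obtain $\int F\varphi\le C\int GW\le 2C\|G\|_Y$. ∎

### 2.3. Interpolation and trace

We use the following standard facts; see [DHP2] for the trace theory.

**(T1)** For $|\beta|\le m_j$, the trace of $D^\beta$ maps $E_s$ into $G^j_s$. Suppose the $B_j$ have constant coefficients and each contains $D_1^{m_j}$. Then $(B_j):E_s\to\prod_jG^j_s$ has a bounded right inverse that is independent of $s$.

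**(T2)** Functions in $C^\sigma$ are multipliers on $G^j_s$ if $\sigma>2m-m_j-1/s$.

**(T3)** Let $|\alpha|<2m$, $|\beta|<m_j$, and $0\le 1/s-1/s'<1/(d+2m)$. Then

$$\|D^\alpha u\|_{L_{s'}}+\|D^\beta u\|_{G^j_{s'}}\le C\|u\|_{E_s}.$$

If $s'=s$, the right side can be replaced by $\epsilon\|u\|_{E_s}+C_\epsilon\|u\|_{L_s}$. If $d=1$, then $E_s\subset L_{s'}$ whenever $0\le1/s-1/s'\le1/2$.

**(T4)** On a fixed cylinder $Q$, let $P(x)$ be the polynomial of degree less than $2m$ with $(D^\alpha(u-P))_Q=0$ for $|\alpha|<2m$. Then

$$\|u-P\|_{E_s(Q)}\le C\big\||u_t|+|D^{2m}u|\big\|_{L_s(Q)}.$$

We also need two published theorems. Model operators are defined in Section 3.1.

**(W)** [DK1] For a model operator $\bar A$, the map $\partial_t+\bar A+1:E_s\to L_s$ is an isomorphism on $J\times\mathbb R^d$. The inverses are consistent, with bounds depending only on $d,m,\delta,K,s$.

**(F)** [SW] Let $\mathsf m(\xi)$ be a smooth family of operators on $L_s(\Omega)$. Suppose that the set of operators $|\xi|^{|\gamma|}\partial^\gamma\mathsf m(\xi)$, $\gamma\in\{0,1\}^{d-1}$, is $R$-bounded, that is, bounded on $L_s(\Omega;\ell_2)$ when applied termwise. Then $\mathsf m$ is a Fourier multiplier on $L_s(\mathbb R^{d-1};L_s(\Omega))$.

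## 3. Assumptions and main results

### 3.1. Assumptions on $A$ and $B_j$

Fix $\delta,K,M>0$. A *model operator* is $\bar A=\sum_{|\alpha|=2m}\bar a_\alpha(t)D^\alpha$ with measurable coefficients on $\mathbb R$ such that

$$|\bar a_\alpha|\le K,\qquad \operatorname{Re}\bar A(t,\tau,\xi)\ge\delta|(\tau,\xi)|^{2m}.$$

A *model system* is $\bar B_j=\sum_{|\beta|=m_j}\bar b_{j\beta}D^\beta$, $j=1,\dots,m$, with constant coefficients bounded by $K$. We require the coefficient of $D_1^{m_j}$ to have modulus at least $\delta$. Its nonvanishing, and the distinctness of the $m_j$, are forced by the classical Lopatinskii–Shapiro condition at $\xi=0$.

**Definition 3.1.** The pair $(\bar A,\bar B)$ satisfies the *evolutionary Lopatinskii–Shapiro condition* $(\mathrm{ELS})_M$ if

$$(\lambda+|\xi|^{2m})\|v\|_{L_2}\le M\|v_t+(\lambda+\bar A(t,D_1,\xi))v\|_{L_2}$$

for all $T\le\infty$, $\lambda\ge0$, $\xi\in\mathbb R^{d-1}$, and all $v\in E_2(J\times\mathbb R_+)$ with $\bar B_j(D_1,\xi)v|_{x_1=0}=0$ for every $j$.

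This condition is invariant under time translations and parabolic dilations.

**Definition 3.2.** A model system is *hyperbolic–Dirichlet* if

- $m_j=m_1+j-1$ for every $j$;
- the polynomial $\bar B_1$ divides every $\bar B_j$;
- $\bar B_1(\cdot,\xi)$ has only real zeros for each $\xi\in\mathbb R^{d-1}$.

One example is $\bar B_j=(\ell\cdot D)^{k+j-1}$, where $\ell$ is real, $\ell_1\ne0$, and $0\le k\le m$. Another is $\bar B_j=(D_1^2-|D_{x'}|^2)D_1^{j-1}$ for $m\ge2$.

Our assumptions are the following.

**(A)$_\rho$** All $|a_\alpha|\le K$, and there is $R_0\in(0,1]$ with the following property. For each interior or boundary cylinder $Q$ of radius at most $R_0$, some model operator satisfies

$$(|a_\alpha-\bar a_\alpha|)_Q\le\rho,\qquad|\alpha|=2m.$$

For a boundary cylinder there is, in addition, a model system such that $(\bar A,\bar B)$ satisfies $(\mathrm{ELS})_M$ and $|b_{j\beta}-\bar b_{j\beta}|\le\rho$ on $\overline Q\cap\{x_1=0\}$ for $|\beta|=m_j$.

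**(B)** We have $\|b_{j\beta}\|_{C^{\sigma_j}}\le K$, where $\sigma_j=2m-m_j-\kappa$. Here either $\kappa=0$, or $w=x_1^\gamma$ with $-1<\gamma<q-1$ and $0\le\kappa<(1+\gamma)/q$.

### 3.2. Main results

Boundary data are measured in the trace norm

$$\|g\|_{j,\lambda}=\inf\{\|h\|_\lambda:\ h\in\mathbb E,\ D_1^{m_j}h|_{x_1=0}=g\}.$$

Let $w=1$ and $k_j=1-\frac{m_j}{2m}-\frac1{2mq}$. The trace theorem [DHP2, Lin] states that the functions of finite trace norm form the intersection space below. By scaling, for $\lambda\ge1$,

$$\|g\|_{j,\lambda}\le C\|g\|_{F^{k_j}_{p,q}(J,\omega;L_q)\cap L_p(J,\omega;B^{2mk_j}_{q,q})}+C\lambda^{k_j}\|g\|_{L_p(J,\omega;L_q)}.\tag{3.1}$$

This is the data space of [DG2].

**Theorem 3.3.** *There is $\rho>0$, depending only on $d,m,\delta,K,M,p,q,\kappa,[\omega]_{A_p},[w]_{A_q}$, such that the following holds under* (A)$_\rho$ *and* (B). *There is $\lambda_0\ge1$ such that for $\lambda\ge\lambda_0$ every solution $u\in\mathbb E$ of* (1.1) *satisfies*

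$$\|u\|_\lambda\le C\|f\|_{\mathbb X}+C\sum_{j=1}^m\|g_j\|_{j,\lambda}.\tag{3.2}$$

*The constant $C$ has the same dependence as $\rho$. The number $\lambda_0$ depends also on $R_0$ and, if $\kappa>0$, on $\gamma$.*

**Corollary 3.4.** *Assume* (B), *$|a_\alpha|\le K$, and $\operatorname{Re}A^H(t,x,\tau,\xi)\ge\delta|(\tau,\xi)|^{2m}$. Assume also that*

$$(|a_\alpha-a_\alpha^Q|)_Q\le\rho,\qquad |\alpha|=2m,$$

*on all cylinders of radius at most $R_0$, where $a^Q_\alpha(t)$ is the mean in $x$ alone. If $\rho$ is small enough, then* (3.2) *holds for large $\lambda$ in each of the following cases.*

*(a) $B^H(t,x')$ is a hyperbolic–Dirichlet model system for every $(t,x')$.*

*(b) The leading coefficients of $A$ are real and $B^H=(1,D_1,\dots,D_1^{m-2},D_1^m)$.*

*(c) On boundary cylinders of radius at most $R_0$ we have $(|a_\alpha-(a_\alpha)_Q|)_Q\le\rho$ for $|\alpha|=2m$. Moreover, for $x_1<R_0$ the pairs $(A^H(t,x),B^H(t,x'))$ lie in a fixed compact set of constant model pairs satisfying the classical Lopatinskii–Shapiro condition for $\operatorname{Re}\lambda\ge0$.*

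Cases (a) and (b) require no regularity of $A$ in time.

**Theorem 3.5.** *Let $d\ge2$ and $1<p<\infty$, and let $\bar B$ be a model system. The following are equivalent.*

*(i) $\bar B$ is hyperbolic–Dirichlet.*

*(ii) For every model operator $\bar A$, with any constants $\delta,K$, there is $C$ such that*

$$\|D^{2m}u\|_{L_p}\le C\|u_t+\bar Au\|_{L_p}+C\|u\|_{L_p}\tag{3.3}$$

*for all $u\in E_p(\mathbb R\times\mathbb R^d_+)$ with $\bar Bu=0$ on $\{x_1=0\}$.*

*If (i) fails, then* (3.3) *fails for a model operator that takes at most two values and is constant outside $0<t<1$.*

**Remark 3.6.** Case (c) with $w=1$ and $\kappa=0$ contains [DG2, Theorem 3.2], with ellipticity and the Lopatinskii–Shapiro condition understood uniformly.

The last term of (3.1) is absent from the estimate printed there, but it is needed if $C$ is to be independent of $\lambda$. Indeed, the trace inequality gives $\lambda^{k_j}\|B_ju\|_{L_p(\omega;L_q)}\le C\|u\|_\lambda$. Now take constant coefficients and $f=0$, fix $g\ne0$, and let $\lambda\to\infty$.

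**Remark 3.7.** Condition (ELS) is necessary. For a model pair satisfying it, Theorem 3.3 and scaling give (3.2) for all $\lambda>0$. Conversely, suppose (3.2) holds with $p=q=2$, $\omega=w=1$ and $g=0$, uniformly in $\lambda>0$ and $T$. Then (ELS) follows from Lemma 6.1.

## 4. Auxiliary results

**Lemma 4.1.** *Let $d=1$, and let $a(t)$ be measurable with $\operatorname{Re}a\ge\delta$ and $|a|\le K$. Then*

$$v\mapsto\big(v_t+aD^{2m}v+v,\ (D^{m_j}v|_{x=0})_j\big)$$

*is an isomorphism $E_s\to L_s\times\prod_jG^j_s$. The inverses are consistent, with bounds depending only on $m,\delta,K,s$.*

*Proof.* By (T1) we may take zero boundary data. Let $L=D^{2m}$ with these boundary conditions.

For $\zeta\notin(-\infty,0]$, the roots of $\tau^{2m}+\zeta$ in the upper half-plane are $\tau_l=\tau_0e^{i\pi l/m}$, $0\le l<m$. Up to row factors, $(\tau_l^{m_j})$ is the Vandermonde matrix of the distinct numbers $e^{i\pi m_j/m}$. So the kernel of $(\zeta+L)^{-1}$ is the whole-line kernel plus a combination of the functions $e^{i\tau_lx+i\tau_{l'}y}$, with coefficients $O(|\zeta|^{\frac1{2m}-1})$.

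Take the Dunford integral along a contour on which $|\zeta|\ge1/|z|$. In every sector $|\arg z|\le\theta<\pi/2$, the kernel of $e^{-zL}$ is then the whole-line kernel plus a term $H_z$ satisfying

$$|D_x^kH_z(x,y)|\le C|z|^{-\frac{k+1}{2m}}\exp\big(-c(x+y)|z|^{-\frac1{2m}}\big).$$

Put $z(t,t')=\int_{t'}^ta$. It lies in such a sector, and $|z(t,t')|$ is comparable to $t-t'$. Differentiating $e^{t'}e^{-z(t,t')L}v(t')$ in $t'$ shows that any solution is given by

$$v(t)=\int_{-\infty}^te^{-(t-t')}e^{-z(t,t')L}f(t')\,dt'.$$

For $f\in C_0^\infty$ this formula does define a solution.

Its whole-line part is estimated by (W). The contribution of $H$ to $v$ is bounded in $L_s$ by Schur's test. For its contribution to $D^{2m}v$, note that

$$\int_0^\infty t^{-1-\frac1{2m}}e^{-c(x+y)t^{-1/2m}}\,dt=\frac C{x+y},$$

and apply Minkowski's and Hilbert's inequalities. The equation controls $v_t$, and density finishes the proof. ∎

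**Lemma 4.2.** *Let $\mathsf A(t,\tau)$ and $\mathsf B_j(\tau)$ be polynomials in $\tau$ of degrees $2m$ and $m_j$, with coefficients bounded by $K'$. Suppose the leading coefficient of $\mathsf A$ has real part at least $\delta$, and those of the $\mathsf B_j$ have modulus at least $\delta$. Given finitely many exponents $s$, there is $\mu$, depending only on them and on $m,\delta,K'$, such that Lemma 4.1 holds for $(\partial_t+\mathsf A(t,D)+\mu,\ \mathsf B(D))$.*

*Proof.* Dilate so that $\mu$ becomes $1$. All lower-order coefficients become $O(\mu^{-1/2m})$. Apply Lemma 4.1, (T1) and a Neumann series. ∎

We write $\mathcal R_\mu$ for the resulting solution operator with zero boundary data.

**Proposition 4.3.** *Let $d\ge2$ and $J=(-\infty,0)$, and let $(\bar A,\bar B)$ satisfy $(\mathrm{ELS})_M$. For every $s\in(1,\infty)$, the map*

$$(\partial_t+\bar A+1,\ \bar B):E_s\to L_s\times\prod_jG^j_s$$

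*is an isomorphism. The inverses are consistent, with bounds depending only on $d,m,\delta,K,M,s$.*

*Proof.* Choose $1<s_1<\min(s,2)$ and $\max(s,2)<s_2<\infty$ with $1/s_1-1/s_2<1/2$. Let $s_2'$ be the conjugate exponent of $s_2$.

*Step 1: a fixed frequency.* Suppose $\lambda+|\xi|^{2m}=1$. Let $\mathcal L=\partial_t+\lambda+\bar A(t,D_1,\xi)$ on $J\times\mathbb R_+$, with boundary operators $\bar B(D_1,\xi)$. By Lemma 4.2 and (ELS), functions satisfying the boundary conditions obey

$$\|v\|_{E_2}\le C\|(\mathcal L+\mu')v\|_{L_2},\qquad0\le\mu'\le\mu.$$

The method of continuity in $\mu'$, together with (T1), shows that $(\mathcal L,\bar B)$ is an isomorphism for the exponent $2$.

This remains true when $\partial_t,D_1,\xi$ are replaced by $\partial_t+\theta_0$, $D_1+\theta_1$, $\xi+\eta$, with complex $\theta_0,\theta_1,\eta$ of modulus at most some $\epsilon>0$. The solution operator $\mathcal R(\theta,\eta)$ for zero boundary data is holomorphic in these parameters. From $\mathcal R=\mathcal R_\mu+\mu\mathcal R\mathcal R_\mu$ and the last embedding in (T3), we get

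$$\|\mathcal R(\theta,\eta)f\|_{L_{s_2}}\le C\|f\|_{L_{s_1}}.$$

Put $\phi=\theta_0t+i\theta_1x_1$. If $\phi$ is purely imaginary, then

$$e^{-\phi}\mathcal R(0,\eta)e^\phi=\mathcal R(\theta,\eta).$$

Tested against bounded compactly supported functions, both sides are holomorphic in $\theta$. So the identity holds for complex $\theta$. Choosing $\theta_0=\pm\epsilon$ and $\theta_1=\pm i\epsilon$ gives, for unit squares $I,I'$,

$$\|1_I\,\mathcal R(0,\eta)\,1_{I'}\|_{L_{s_1}\to L_{s_2}}\le Ce^{-\epsilon\operatorname{dist}(I,I')}.$$

Summing over $I'$ and then over $I$, we obtain

$$|\langle\mathcal R(0,\eta)f,h\rangle|\le C\int\mathcal M_{s_1}f\cdot\mathcal M_{s_2'}h.\tag{4.1}$$

*Step 2: tangential derivatives.* Now let $\lambda=1$ and let $\xi$ be arbitrary. Denote the solution operator by $\mathcal R(\xi)$, and put $\langle\xi\rangle=(1+|\xi|^{2m})^{1/2m}$.

By scaling, (4.1) holds for $\langle\xi\rangle^{2m}\mathcal R(\xi+\eta)$ whenever $|\eta|\le\epsilon\langle\xi\rangle$. By Cauchy's estimates it also holds for $\langle\xi\rangle^{2m+|\gamma|}\partial^\gamma\mathcal R(\xi)$.

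Any family of operators satisfying (4.1) uniformly is $R$-bounded on $L_s$. This follows from the Cauchy–Schwarz inequality and the Fefferman–Stein vector-valued maximal inequality, because $s_1<\min(s,2)$ and $s_2>\max(s,2)$. By (F), $\xi^{\alpha'}\mathcal R(\xi)$ is a Fourier multiplier on $L_s$ for $|\alpha'|\le2m$.

*Step 3: solvability.* The identity $\mathcal R=\mathcal R_\mu+\mu\mathcal R_\mu\mathcal R$ shows that $\mathcal R(\xi)$ maps $L_s$ into $E_s$ and is a right inverse there. It is also a left inverse on $\mathcal R_\mu(L_2\cap L_s)$. This set is dense among the functions in $E_s$ satisfying the boundary conditions.

Thus each one-dimensional problem is an isomorphism for the exponent $s$. Since it depends polynomially on $\xi$, its inverse is smooth in $\xi$. The Fourier transform in $x'$ now gives uniqueness in dimension $d$. It also gives a solution $u\in E_s$ when $g=0$ and $f$ is a finite sum of products $\varphi(x')f_0(t,x_1)$ with $\hat\varphi\in C_0^\infty$.

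*Step 4: normal derivatives.* Let $\|u\|_\perp$ be the norm of $L_s(\mathbb R^{d-1};E_s(J\times\mathbb R_+))$, and let $\|u\|_\parallel=\|D_{x'}^{2m}u\|_{L_s}$. By Step 2, $\|u\|_\parallel\le C\|f\|_{L_s}$.

The sum of these two norms is equivalent to $\|u\|_{E_s}$. Apply this fact and (T1) to $u(t,x_1,\Lambda x')$ with $\Lambda\ge1$. If $|\alpha|=2m$ and $|\beta|=m_j$, and both $D^\alpha$ and $D^\beta$ contain a tangential derivative, we get

$$\|D^\alpha u\|_{L_s}+\|D^\beta u|_{x_1=0}\|_{L_s(\mathbb R^{d-1};G^j_s(J))}\le C\Lambda^{-1}\|u\|_\perp+C\Lambda^{2m}\|u\|_\parallel.$$

Move all such terms to the right-hand sides of the problem, and apply Lemma 4.1 for each $x'$. For large $\Lambda$ this gives $\|u\|_\perp\le C\|f\|_{L_s}$. Density and (T1) complete the proof, including consistency. ∎

**Proposition 4.4.** *A model pair satisfies $(\mathrm{ELS})_M$ in each of the following cases.*

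*(a) $\bar B$ is hyperbolic–Dirichlet.*

*(b) $\bar A$ has real coefficients and $\bar B=(1,D_1,\dots,D_1^{m-2},D_1^m)$.*

*(c) The pair is constant and satisfies the classical Lopatinskii–Shapiro condition for $\operatorname{Re}\lambda\ge0$.*

*In (a) and (b), $M$ depends only on $d,m,\delta,K$. In (c), it is uniform over compact sets of such pairs.*

*Proof.* Normalize $\lambda+|\xi|^{2m}=1$. Put $\mathsf A=\lambda+\bar A(t,\cdot,\xi)$ and $f=v_t+\mathsf A(t,D_1)v$. Then $\operatorname{Re}\mathsf A\ge c(1+\tau^2)^m$ for real $\tau$.

(a) Let $k=m_1$, so that $k\le m$. The zeros $\tau_1,\dots,\tau_k$ of $\bar B_1(\cdot,\xi)$ are real and uniformly bounded. Define

$$v_l=\prod_{n\le l}(D_1-\tau_n)v,\qquad f_l=\prod_{n\le l}(D_1-\tau_n)f,\qquad 0\le l\le k.$$

The boundary conditions say that $v_k\in L_2(J;H^m_0(\mathbb R_+))$. Also $\partial_tv_k+\mathsf Av_k=f_k\in L_2(J;H^{-m})$. The energy inequality gives $\|v_k\|_{L_2(H^m)}\le C\|f\|_{L_2}$.

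For $l<k$, divide $\mathsf A$ by $\tau-\tau_{l+1}$. This gives

$$\partial_tv_l+\mathsf A(t,\tau_{l+1})v_l=f_l-S_l(t,D_1)v_{l+1},$$

where $S_l$ has bounded coefficients and degree less than $2m$. Since $\tau_{l+1}$ is real, $\operatorname{Re}\mathsf A(t,\tau_{l+1})\ge c$. Solve this ordinary differential equation in $H^{-2m(k-l)}(\mathbb R_+)$ and descend in $l$. We obtain $\|v\|_{L_2(H^{-2mk})}\le C\|f\|_{L_2}$.

Lemma 4.2 gives $\|v\|_{E_2}\le C\|f\|_{L_2}+C\|v\|_{L_2}$. Interpolating $L_2$ between $H^{2m}$ and $H^{-2mk}$ finishes this case.

(b) Write $\bar A(t,\tau,\xi)-\delta|\xi|^{2m}=|S(\tau)|^2$, where $S=s_m\tau^m+s_{m-1}\tau^{m-1}+\cdots$ has $s_m>0$ and all its zeros in the closed upper half-plane. Then $\operatorname{Im}s_{m-1}\le0$. Integration by parts gives

$$\langle(\bar A-\delta|\xi|^{2m})v,v\rangle=\|S(D_1)v\|^2+is_ms_{m-1}|D_1^{m-1}v(0)|^2.$$

The real part is nonnegative, so the energy inequality applies.

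(c) By the classical theory [AV, DHP1], the realization of $\mathsf A$ generates an analytic semigroup on $L_2(\mathbb R_+)$ bounded by $Ce^{-ct}$, locally uniformly in the pair. Use Duhamel's formula and Young's inequality. ∎

## 5. Proof of Theorem 3.3

We first prove an estimate without $\lambda$ in dimension $d\ge2$. It will be applied in dimension $d+1$.

Choose $1<p_0<p_1<\min(p,q)$ such that $\kappa<1/p_0$, $\omega\in A_{p/p_1}$ and $w\in A_{q/p_1}$. Let $u,h_j\in\mathbb E$ satisfy $B_ju=D_1^{m_j}h_j$ on the boundary. Put

$$U=|u_t|+|D^{2m}u|,\qquad N=\sum_{|\alpha|<2m}|D^\alpha u|,\qquad f_0=u_t+A^Hu.$$

Let $U_h$ and $N_h$ be the corresponding expressions for the $h_j$, summed over $j$. For $R\le R_0$, set

$$\vartheta=\rho^{\frac1{p_0}-\frac1{p_1}}+R^{1-\kappa},\qquad\Phi=\mathcal M_{p_0}\big(|f_0|+U_h+x_1^{-\kappa}N\big)+\vartheta\,\mathcal M_{p_1}U.$$

Constants $C$ do not depend on $\rho$ or $R$.

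**Lemma 5.1.** *Let $p_0\le s<\infty$. On every cylinder $Q$ of radius $r\le R/12$ we have $U\le U_1+U_2$, where $U_1,U_2\ge0$ and*

$$(U_1^{p_0})_Q^{1/p_0}\le C\inf_Q\Phi,\qquad(U_2^s)_Q^{1/s}\le C\inf_Q\mathcal M_{p_0}U+C\inf_Q\Phi.\tag{5.1}$$

*If $r=R/12$, then also*

$$(U^{p_0})_Q^{1/p_0}\le C\inf_Q\Phi+C_R\inf_Q\mathcal M_{p_0}(N+N_h).\tag{5.2}$$

*Proof.* If $x_{0,1}<3r$, then $Q$ lies in a boundary cylinder of radius $4r$. So it suffices to treat boundary cylinders with $3r\le R$, and cylinders with $x_{0,1}\ge3r$. The second case is the argument below with all boundary terms omitted and (W) in place of Proposition 4.3.

Let $Q=Q_r(t_0,x_0)$ be a boundary cylinder and let $Q'=Q_{3r}(t_0,x_0)$. Take the model pair for $Q'$, and rescale $Q'$ to $Q_3=Q_3(0,0)$ by

$$\tilde u=r^{-2m}u(t_0+r^{2m}t,\ x_0+rx).$$

Rescale $h_j$ in the same way. Rescale the coefficients and $f_0$ without the prefactor. The boundary operators become

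$$\tilde B_j=\sum_\beta r^{m_j-|\beta|}\tilde b_{j\beta}D^\beta.$$

On the flat part of $Q_3$, the coefficients of $\tilde B_j-\bar B_j$ have $C^{\sigma_j}$-norm at most $C(\rho+r^{1-\kappa})\le C\vartheta$. Let $T_{j\beta}(x')$ be the Taylor polynomial of $\tilde b_{j\beta}(0,\cdot)$ at $0$ of degree less than $\sigma_j$. On the same set,

$$\|\tilde b_{j\beta}-T_{j\beta}\|_{C^{\sigma_j}}\le Cr^{\sigma_j}.$$

*Step 1: the boundary error.* Let $P$ and $P_j$ be the polynomials in (T4) for $\tilde u$ and $\tilde h_j$ on $Q_3$. The coefficients of $D^\beta P$ are at most $Cr^{|\beta|-2m}(N)_{Q'}$.

On the boundary, $\bar B_j(\tilde u-P)=\pi_j+e_j$. Here $\pi_j(x')$ is a polynomial of degree less than $4m$, and

$$e_j=(\bar B_j-\tilde B_j)(\tilde u-P)+D_1^{m_j}(\tilde h_j-P_j)-\sum_\beta r^{m_j-|\beta|}(\tilde b_{j\beta}-T_{j\beta})D^\beta P.$$

Let $\zeta$ be a smooth cutoff equal to $1$ on $Q_2$ and vanishing near the bottom and the curved side of $Q_3$. By (T1), (T2) and (T4),

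$$\|\zeta e_j\|_{G^j_{p_0}}\le C\vartheta(U^{p_0})_{Q'}^{1/p_0}+C(U_h^{p_0})_{Q'}^{1/p_0}+Cr^{-\kappa}(N)_{Q'}\le C\inf_Q\Phi.$$

The last inequality uses $x_1\le3r$ on $Q'$.

*Step 2: removing the errors.* By Hölder's inequality, the function

$$e_0=1_{Q_3}\big(\tilde f_0+(\bar A-\tilde A^H)\tilde u\big)$$

has $L_{p_0}$-norm at most $C\inf_Q\Phi$. Apply Proposition 4.3 to the data $e^{-t}(e_0,\zeta e_j)$, and multiply the solution by $e^t$. This gives $y$ with

$$y_t+\bar Ay=e_0,\qquad\bar B_jy=\zeta e_j,\qquad\|y\|_{E_{p_0}(Q_3)}\le C\inf_Q\Phi.$$

*Step 3: the remainder.* The function $v=\tilde u-P-y$ satisfies $v_t+\bar Av=0$ in $Q_2$, and $\bar B_jv=\pi_j$ on the flat part of $Q_2$. By (T1) and finite dimensionality, the coefficients of $\pi_j$ are at most $C\|v\|_{E_{p_0}(Q_2)}$.

Multiply $v$ by a cutoff. By (T3), the commutators with the equation and with $\bar B_j$ lie in the data spaces for a larger exponent. Proposition 4.3, including consistency, improves the integrability of $v$ accordingly. Each such step lowers the reciprocal of the exponent by a fixed amount. After finitely many steps with nested cutoffs,

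$$\|v\|_{E_s(Q_1)}\le C\|v\|_{E_{p_0}(Q_2)}\le C(U^{p_0})_{Q'}^{1/p_0}+C\inf_Q\Phi.$$

Take $U_1=|y_t|+|D^{2m}y|$ and $U_2=|v_t|+|D^{2m}v|$, scaled back to $Q$. This proves (5.1).

*Step 4: the largest scale.* Let $r$ be comparable to $R$. Apply Proposition 4.3 directly to $\zeta\tilde u$, for which

$$\bar B_j(\zeta\tilde u)=\zeta(\bar B_j-\tilde B_j)\tilde u+\zeta D_1^{m_j}\tilde h_j+[\bar B_j,\zeta]\tilde u.$$

Estimate the first term by (T2), the second by (T1), and the third by (T3) with $\epsilon=R^{1-\kappa}$. In the equation, the right-hand side is $\zeta e_0$ plus terms containing only spatial derivatives of $\tilde u$ of order less than $2m$. This gives (5.2). ∎

*Proof of Theorem 3.3.*

*Step 1: an estimate without $\lambda$.* Put $\Psi=\Phi+C_R\mathcal M_{p_0}(N+N_h)$. We apply Lemma 2.1 with

$$Y=L_{p/p_0}(J,\omega;L_{q/p_0}(\mathbb R^d_+,w)),\qquad F=U^{p_0},\qquad G=C\mathcal M(\Psi^{p_0}).$$

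For cylinders of radius at most $R/12$, its hypothesis is (5.1) with a sufficiently large $s$. Cover a larger cylinder $Q$, with bounded overlap, by cylinders of radius $R/12$ lying in a fixed dilate of $Q$. Summing (5.2) gives $(F)_Q\le\inf_QG$, so we may take $F_2=0$ there.

Lemma 2.1 and the maximal theorem yield

$$\|U\|_{\mathbb X}\le C\big\||f_0|+U_h+x_1^{-\kappa}N\big\|_{\mathbb X}+C\vartheta\|U\|_{\mathbb X}+C_R\|N+N_h\|_{\mathbb X}.$$

Fix $\rho$ and $R$ so that $C\vartheta\le1/4$.

If $\kappa>0$, then $W^1_q((0,1),x_1^\gamma)\subset L_\infty(0,1)$, and $x_1^{\gamma-\kappa q}$ is integrable at $0$. Splitting the $x_1$-integral at a small positive number gives

$$\|x_1^{-\kappa}N\|_{\mathbb X}\le\epsilon\|U\|_{\mathbb X}+C_\epsilon\|N\|_{\mathbb X}.$$

In all cases we conclude that

$$\|U\|_{\mathbb X}\le C\|u_t+Au\|_{\mathbb X}+C\|U_h\|_{\mathbb X}+C_1\|N+N_h\|_{\mathbb X},\tag{5.3}$$

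where only $C_1$ depends on $R_0$.

*Step 2: the parameter $\lambda$.* Add a tangential variable $y\in\mathbb R$. Consider $A+D_y^{2m}$, with the same $B_j$ and the same weights. The assumptions remain valid, with constants changed by fixed factors. In particular, the new term in (ELS) only increases $\lambda$.

Let $\mu=\lambda^{1/2m}\ge1$ and $0\ne\chi\in C_0^\infty(\mathbb R)$. Choose $h_j\in\mathbb E$ with $D_1^{m_j}h_j=g_j$ on the boundary. Apply (5.3) to $u\chi(y)e^{i\mu y}$ and $h_j\chi(y)e^{i\mu y}$. Each derivative falling on $\chi$, and each missing derivative in $N$ and $N_h$, gains a factor $\mu^{-1}$. Hence

$$\|u\|_\lambda\le C\|f\|_{\mathbb X}+C\sum_j\|h_j\|_\lambda+C_2\mu^{-1}\Big(\|u\|_\lambda+\sum_j\|h_j\|_\lambda\Big).$$

Take $\mu\ge2C_2$, and then take the infimum over the $h_j$. ∎

*Proof of Corollary 3.4.* On interior cylinders use the coefficients $a_\alpha^Q(t)$. In cases (a) and (b), use them on boundary cylinders too, with $B^H$ frozen at the center.

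In case (c), choose a point of the boundary cylinder $Q$ at which $\sum_{|\alpha|=2m}|a_\alpha-(a_\alpha)_Q|\le C\rho$. Freeze both $A^H$ and $B^H$ at that point.

After decreasing $R_0$, assumption (B) and Proposition 4.4 give (A)$_{C\rho}$, with $M$ independent of $\rho$. Apply Theorem 3.3. ∎

## 6. Proof of Theorem 3.5

That (i) implies (ii) follows from Corollary 3.4(a). For the converse we first reduce to one space dimension.

**Lemma 6.1.** *Let $v\in E_p(J\times\mathbb R_+)$ satisfy $\bar B(D_1,\xi)v=0$ at $x_1=0$. Let $\chi\in C_0^\infty(\mathbb R^{d-1})$ have $L_p$-norm one. There are $u_\epsilon\in E_p(J\times\mathbb R^d_+)$ with $\bar Bu_\epsilon=0$ on the boundary and*

$$u_\epsilon-\epsilon^{(d-1)/p}\chi(\epsilon x')e^{ix'\cdot\xi}v\to0\quad\text{in }E_p\quad\text{as }\epsilon\to0.$$

*Proof.* The boundary data of the displayed product are $O(\epsilon)$ in $G^j_p$, because every surviving term contains a derivative of $\chi(\epsilon x')$. Correct them by (T1). ∎

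Thus (3.3) implies, for all such $v$ and $\xi$,

$$|\xi|^{2m}\|v\|_{L_p}\le C\|v_t+\bar A(t,D_1,\xi)v\|_{L_p}+C\|v\|_{L_p}.\tag{6.1}$$

Let $\mathbb C_\pm$ be the open upper and lower half-planes. Let $\mathcal P$ be the space of polynomials of degree less than $m$. Zeros are counted with multiplicity.

**Proposition 6.2.** *Let $V$ be the span of polynomials $\mathsf B_j$ of degrees $m_j$. Assume one of the following.*

*(I) Some nonzero element of $V$ has $m$ zeros in $\mathbb C_+$.*

*(II) No nonzero element of $V$ has $m$ zeros in $\mathbb C_+$ or $m$ zeros in $\mathbb C_-$, and $V$ is not of the form $P\cdot\mathcal P$.*

*Then there is a polynomial $\mathsf A(t,\tau)$ of degree $2m$, taking at most two values as $t$ varies, with $\operatorname{Re}\mathsf A\ge c(1+\tau^2)^m$ for real $\tau$. There are also $v_n\in E_p(\mathbb R\times\mathbb R_+)$, compactly supported in time, such that*

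$$\mathsf B_j(D)v_n|_{x=0}=0,\qquad\|v_n\|_{L_p}=1,\qquad\|\partial_tv_n+\mathsf A(t,D)v_n\|_{L_p}\to0.$$

*Proof.* Let $S$ be a polynomial of degree $m$. The pairing $(B,v)\mapsto B(D)v(0)$ between polynomials modulo $S$ and solutions of $S(D)v=0$ is nondegenerate. Hence:

$(*)$ The equation $S(D)v=0$ has a nonzero solution satisfying the boundary conditions if and only if $S$ divides a nonzero element of $V$.

In case (I), take such an $S$ with its zeros in $\mathbb C_+$, and a corresponding solution $\phi$. Set $\mathsf A(\tau)=|S(\tau)|^2$ for real $\tau$, and normalize the functions $\chi(t/n)\phi(x)$, where $0\neq\chi\in C_0^\infty(\mathbb R)$.

Assume (II) from now on. We construct two operators, each having a bounded stationary solution, such that switching between them amplifies these solutions.

*Step 1: real nodes.* Write $V=PV_0$, where $P$ is the greatest common divisor of the elements of $V$. Let $e(\tau)\in\mathbb C^m$ be the vector formed by a basis of $V_0$. It never vanishes, and its values at real points span $\mathbb C^m$. Since $V_0\ne\mathcal P$, we have $m\ge2$ and $\deg e\ge m$.

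For $\mathbf k=(k_1,\dots,k_{m-1})$, define

$$F_{\mathbf k}(\tau)=\det\big(e(k_1),\dots,e(k_{m-1}),e(\tau)\big)\in V_0.$$

Each of the following is a nonzero polynomial in $\mathbf k$:

- the coefficient of $\tau^{\deg e}$ in $F_{\mathbf k}$;
- the value $F_{\mathbf k}(\tau_0)$, for any fixed $\tau_0\in\mathbb C$;
- each derivative $F_{\mathbf k}'(k_l)$.

Indeed, any independent set of vectors can be completed to a basis by values of $e$, and $e(k),e'(k)$ are independent for generic $k$.

So for generic real $\mathbf k$, the polynomial $F_{\mathbf k}$ has degree at least $m$, has simple zeros at $k_1,\dots,k_{m-1}$, and does not vanish on a prescribed finite set. It therefore has a further zero $k_m$.

This zero is real. Suppose instead that $k_m\in\mathbb C_\pm$, and move $k_1,\dots,k_{m-1}$ slightly into $\mathbb C_\pm$. By Rouché's theorem, the perturbed polynomial has $m$ zeros there, contrary to (II).

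The vectors $e(k_1),\dots,e(k_m)$ have rank $m-1$. They satisfy a unique relation

$$\sum_{l=1}^mc_le(k_l)=0,\qquad c_m=1.$$

Since $e(k_m)\ne0$, some $c_l$ with $l<m$ is nonzero. For that $l$ we have $c_lF_{\mathbf k}'(k_l)\ne0$.

Make this construction twice. We obtain $F_\nu$, $k_{\nu l}$ and $c_{\nu l}$ for $\nu=1,2$, chosen so that no two of $P,F_1,F_2$ have a common zero. Put

$$Z_\nu(\tau)=\prod_{l=1}^m(\tau-k_{\nu l}),\qquad\phi_\nu(x)=\sum_{l=1}^m\frac{c_{\nu l}}{P(k_{\nu l})}\,e^{ik_{\nu l}x}.$$

Up to a scalar, $\phi_\nu$ is the only solution of $Z_\nu(D)v=0$ satisfying the boundary conditions.

*Step 2: two operators.* Let $\nu'=3-\nu$. Choose real polynomials $Y_\nu$ of degree at most $m$ such that

$$(Z_\nu'Y_\nu)(k_{\nu l})>0\quad(l\le m),\qquad Y_\nu(k_{\nu'm})=0,\qquad Y_\nu(k_{\nu'l})\ne0\quad(l<m),$$

and

$$\Sigma_\nu:=\sum_{l=1}^m\frac{c_{\nu l}F_\nu'(k_{\nu l})}{(Z_\nu'Y_\nu)(k_{\nu l})}\ne0.$$

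This is possible. Write $Y_\nu=(\tau-k_{\nu'm})\tilde Y$, and parametrize $\tilde Y$ by its values at the $m$ points $k_{\nu l}$. The sign conditions define an open orthant, and the remaining conditions remove proper algebraic subsets.

For $\Lambda>0$, set

$$\mathsf A_\nu=Z_\nu(Z_\nu+i\Lambda Y_\nu).$$

Then $\operatorname{Re}\mathsf A_\nu=Z_\nu^2$ on $\mathbb R$. For $z>0$, the polynomial $\mathsf A_\nu+z$ has $m$ zeros in each half-plane, by homotopy to $(1+\tau^2)^m$. As $z\downarrow0$, its zero near $k_{\nu l}$ is

$$k_{\nu l}+\frac{iz}{\Lambda(Z_\nu'Y_\nu)(k_{\nu l})}+O(z^2)\in\mathbb C_+.$$

These account for all the upper zeros. Since $Z_\nu+i\Lambda Y_\nu$ has no real zeros, all its $m$ zeros lie in $\mathbb C_-$.

Consequently $PF_\nu/\mathsf A_\nu$ is a proper rational function with poles only in $\mathbb C_-$. There is thus an exponentially decaying exponential polynomial $\psi_\nu$ such that the functional $\ell_\nu(v)=\int_0^\infty\psi_\nu v\,dx$ satisfies

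$$\ell_\nu(e^{i\tau x})=\frac{PF_\nu}{\mathsf A_\nu}(\tau),\qquad\operatorname{Im}\tau\ge0.$$

We have $\mathsf A_\nu(-D)\psi_\nu=0$, so integration by parts turns $\ell_\nu(\mathsf A_\nu(D)v)$ into a boundary expression. Testing on exponentials identifies it as

$$\ell_\nu(\mathsf A_\nu(D)v)=(PF_\nu)(D)v(0).\tag{6.2}$$

Since $PF_\nu\in V$, this vanishes when $v$ satisfies the boundary conditions.

Evaluating the rational function at the nodes gives

$$\ell_\nu(\phi_\nu)=\frac{\Sigma_\nu}{i\Lambda}\ne0,\qquad\lim_{\Lambda\to\infty}\ell_\nu(\phi_{\nu'})=\frac{F_\nu(k_{\nu'm})}{Z_\nu(k_{\nu'm})^2}\ne0.$$

We may therefore fix $\Lambda$ so large that

$$\Gamma:=\frac{\ell_1(\phi_2)\,\ell_2(\phi_1)}{\ell_1(\phi_1)\,\ell_2(\phi_2)}\quad\text{satisfies}\quad|\Gamma|>1.\tag{6.3}$$

*Step 3: long-time behavior.* For small $\eta>0$, let $X=\{v:e^{-\eta x}v\in L_p(\mathbb R_+)\}$. Then $\phi_\nu\in X$ and $\ell_\nu\in X'$.

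Let $\mathcal A_\nu$ be the realization of $\mathsf A_\nu(D)$ in $X$ with the given boundary conditions. Conjugation by $e^{\eta x}$ replaces $\tau$ by $\tau-i\eta$. So Lemma 4.2 gives maximal regularity after a shift, and $-\mathcal A_\nu$ generates an analytic semigroup. The same holds in $L_p$, and the two semigroups are consistent.

For real $\tau$,

$$\operatorname{Re}\mathsf A_\nu(\tau-i\eta)=Z_\nu^2+\eta\Lambda(Z_\nu Y_\nu)'+O\big(\eta^2(1+\tau^2)^m\big).$$

Since $(Z_\nu Y_\nu)'>0$ at the zeros of $Z_\nu$, this is at least $c_\eta(1+\tau^2)^m$, with $c_\eta>0$, when $\eta$ is small.

Let $\operatorname{Re}z>-c_\eta$. Then $z+\mathsf A_\nu$ has exactly $m$ zeros above the line $\operatorname{Im}\tau=-\eta$, and none on it. Without boundary conditions, $z+\mathsf A_\nu(D)$ is thus onto $X$ with an $m$-dimensional kernel. So $z+\mathcal A_\nu$ is Fredholm of index zero. By the analytic Fredholm theorem, the spectrum of $-\mathcal A_\nu$ in this half-plane consists of isolated eigenvalues of finite multiplicity.

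If $\operatorname{Re}z\ge0$ and $z\ne0$, then $z+\mathsf A_\nu$ has no real zeros. By continuity it has $m$ zeros in $\mathbb C_+$, and these are the $m$ zeros above the line. By $(*)$ and (II), $z$ is not an eigenvalue.

At $z=0$ the kernel is spanned by $\phi_\nu$. By (6.2), $\ell_\nu$ annihilates the range, while $\ell_\nu(\phi_\nu)\ne0$. So $0$ is an algebraically simple eigenvalue. Analyticity of the semigroup now gives, in the operator norm of $X$,

$$e^{-t\mathcal A_\nu}\to\Pi_\nu:=\frac{\ell_\nu(\cdot)}{\ell_\nu(\phi_\nu)}\,\phi_\nu\qquad\text{as }t\to\infty.$$

*Step 4: switching.* The rank-one operator $\Pi_2\Pi_1$ has the eigenvalue $\Gamma$. By (6.3), for large $\Theta$ the operator

$$\mathcal S=e^{-\Theta\mathcal A_2}e^{-\Theta\mathcal A_1}$$

has an isolated simple eigenvalue of modulus greater than one on $X$. A corresponding left eigenvector restricts to a nonzero bounded functional on the dense subspace $L_p$. Hence the spectral radius $\varrho$ of $\mathcal S$ on $L_p$ exceeds one.

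Put $\epsilon=(\log\varrho)/(2\Theta)>0$. Let $\mathsf A(t,\cdot)$ alternate between $\mathsf A_1+\epsilon$ and $\mathsf A_2+\epsilon$ on intervals of length $\Theta$. Its real part is $Z_\nu^2+\epsilon\ge c(1+\tau^2)^m$. Its period map $\mathcal S/\varrho$ has spectral radius one on $L_p$, and so has an approximate eigenvalue on the unit circle.

For each $n$ there is therefore a vector in $L_p$ whose iterates of orders $0,\dots,n$ have norms in $[1/2,2]$. Let $y_n$ be the solution with this initial value. Then

$$c\le\|y_n(t)\|_{L_p}\le C,\qquad0\le t\le2n\Theta,$$

with constants independent of $n$. The two generators have the same domain, so $y_n\in E_p$ on compact subintervals of $(0,\infty)$.

Take $0\ne\chi\in C_0^\infty(0,2\Theta)$ and normalize $\chi(t/n)y_n$. The resulting functions $v_n$ satisfy $\|\partial_tv_n+\mathsf Av_n\|_{L_p}\le C/n$. ∎

*Completion of the proof of Theorem 3.5.* For $|\xi|=1$, let $V_\xi$ be the span of the polynomials $\bar B_j(\cdot,\xi)$. Replacing $\xi$ by $-\xi$ reflects the zeros through the origin.

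Suppose no $V_\xi$ satisfies (I) or (II). Then no nonzero element of any $V_\xi$ has $m$ zeros in either half-plane, and $V_\xi=P_\xi\mathcal P$. The polynomial $P_\xi$ has only real zeros, since $m-1$ further zeros can be prescribed freely.

Comparing degrees gives $m_j=m_1+j-1$, and shows that $P_\xi$ is a multiple of $\bar B_1(\cdot,\xi)$. The remainder on dividing $\bar B_j$ by $\bar B_1$ in $\tau$ is a polynomial in $(\tau,\xi)$. It vanishes for all real $\xi$, so it is zero. Thus (i) holds.

Consequently, if (i) fails, Proposition 6.2 applies to some $V_\xi$. Rotate $x'$ so that $\xi$ is the direction of $x_2$. With $\mathsf A$ and $v_n$ from that proposition, define

$$A_*(t,\tau,\xi_2,\dots,\xi_d)=\xi_2^{2m}\mathsf A(t,\tau/\xi_2)+\sum_{l\ge3}\xi_l^{2m}.$$

This is a model operator taking at most two values.

Choose $\mu_n\to\infty$ and $t_n$ so that the functions $v_n(\mu_n^{2m}(t-t_n),\mu_nx_1)$ are supported in disjoint time intervals $I_n\subset(0,1)$. Let $\bar A(t)=A_*(\mu_n^{2m}(t-t_n))$ on $I_n$, and let $\bar A$ equal one of the two values elsewhere.

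Applying (6.1) to these functions at the frequencies $\mu_n\xi$ would give

$$1\le C\|\partial_tv_n+\mathsf Av_n\|_{L_p}+C\mu_n^{-2m}\to0.$$

Hence (3.3) fails. ∎

**Example 6.3.** Let $m=d=2$, with the Navier conditions $u=D_1^2u=0$. Then $V$ is spanned by $1$ and $\tau^2$. No nonzero element of $V$ has two zeros in one half-plane, so the classical Lopatinskii–Shapiro condition holds with every constant model operator.

Take $Z_1=\tau^2-1$, $Y_1=\tau$, $Z_2=\tau^2-4$, $Y_2=\tau-1$ and $\Lambda=12$. Then $\phi_\nu=\sin\nu x$ and $\ell_\nu(e^{i\tau x})=1/(Z_\nu+12iY_\nu)(\tau)$, up to scalar factors. We find

$$|\Gamma|=\frac{288}{585}\cdot\frac{72}{\sqrt{585}}>1.46.$$

Steps 3 and 4 apply. So for a suitable $\epsilon>0$, estimate (3.3) fails for an operator switching between

$$(D_1^2-D_2^2)^2+12iD_1D_2(D_1^2-D_2^2)+\epsilon D_2^4$$

and

$$(D_1^2-4D_2^2)^2+12i(D_1-D_2)D_2(D_1^2-4D_2^2)+\epsilon D_2^4.$$

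This example satisfies every hypothesis of [DG2, Theorem 3.2] except the smallness of the oscillation in time. By Corollary 3.4(b), no such example exists for these boundary conditions with real coefficients.
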